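\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{theoremp}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}

\title{Thieves need many pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52A37, 52A38, 52C35}

\begin{document}

\begin{abstract}
We bound the number of measures in $\rr^d$ that can always be shared fairly among $r$ thieves using $n$ convex pieces, with no restriction on how the pieces are cut. The known rate of roughly $mr/d$ pieces for $m$ measures turns out to be of the right order when $mr\le d^2$. The bound comes from an exact count of degrees of freedom: a convex partition into $n$ parts has at most $d(n-1)+\binom{n-1}{2}$ of them, and partitions of a ball attain this number for all $n$ and all $d\ge3$. The space of convex partitions of $\rr^d$, $d\geq3$, has dimension quadratic in $n$, which disproves a conjecture of Le\'on and Ziegler. The main tool is a Minkowski-type theorem for arbitrary convex partitions.
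\end{abstract}

\maketitle

\section{Introduction}

A measure partition theorem usually has two halves. Topology shows that a certain number of measures can be split fairly, and a count of degrees of freedom shows that no more can. The count is routine for a hyperplane or for a power diagram. It has been missing for the most natural class of all, arbitrary partitions into convex pieces. In this paper we carry it out.

\medskip
Let $\Omega\subseteq\rr^d$ be a non-empty open convex set. A \emph{convex partition of $\Omega$} is a tuple $\K=(K_1,\ldots,K_n)$ of non-empty, pairwise disjoint, open convex subsets of $\Omega$ whose closures cover $\Omega$. A \emph{distribution} among $r$ thieves is a convex partition in which each part has been given to one of the thieves. It is \emph{fair} for a measure if each thief receives a $1/r$ fraction of that measure. All our measures are absolutely continuous probability measures.

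\medskip
Two classical results describe the extreme cases. The Ham Sandwich theorem splits $d$ measures in $\rr^d$ between two thieves with two pieces, and its extension in \cite{Sob,KHA,BZ} splits them among $r$ thieves with $r$ pieces. On the line the number of measures is unrestricted \cite{Alon}.

\begin{theoremp}[Necklace Splitting theorem]
Any $m$ measures in $\rr$ have a fair distribution among $r$ thieves with at most $m(r-1)+1$ parts.
\end{theoremp}

Blagojevi\'c and Sober\'on \cite{BS} introduced the functions that interpolate between these cases.

\begin{definition}
Let $n\ge1$, $r\ge2$ and $d\ge1$ be integers.
\begin{enumerate}
\item $M(n,r,d)$ is the largest $m$ such that any $m$ measures in $\rr^d$ have a common fair distribution among $r$ thieves with at most $n$ parts.
\item $M''(n,r,d)$ is defined in the same way, using only partitions that are obtained by repeatedly cutting one existing part with a hyperplane.
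\end{enumerate}
\end{definition}

Their main theorem implies that
\begin{equation}\label{eq-BS}
M(tr,r,d)\ge td\qquad\text{for all primes $r$ and all $t\ge1$},
\end{equation}
so roughly $mr/d$ pieces suffice for $m$ measures. Counting cuts, they also showed that $M''(n,r,d)\le d(n-1)/(r-1)$. For arbitrary convex partitions they obtained only the special bounds $M(2r-1,r,d)\le d+1$ and $M(5,2,2)\le7$. The question of how many pieces are really needed is repeated in the survey \cite{RS}.

The difficulty is that $n$ convex parts may be separated by $\binom n2$ different hyperplanes. These carry about $dn^2/2$ parameters, tied together only by the requirement that the parts leave no gaps. Point sets without large empty polytopes give a bound that is linear in $n$, but it is exponential in $d$; see Section~\ref{section-remarks}. Our first result has the correct dependence on the dimension.

\begin{theorem}\label{theorem-main}
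For all integers $n\ge1$, $r\ge2$ and $d\ge1$,
\[
M(n,r,d)\le\frac{1}{r-1}\left(d(n-1)+\binom{n-1}{2}\right).
\]
Moreover, if $n$ and $d$ are powers of two, then $M(n,2,d)\ge d(n-1)$.
\end{theorem}

Together with \eqref{eq-BS}, this determines the order of magnitude of $M$ in high dimensions:
\[
\frac{dn}{2r}\le M(n,r,d)\le\frac{3dn}{r}\qquad\text{for $r$ prime and } r\le n\le d .
\]
More precisely, if $m(r-1)\le\varepsilon d^2$, then some $m$ measures require at least $1+\frac{m(r-1)}{(1+\varepsilon/2)d}$ pieces. There are also exact values. If $n\geq2$ and $d>\binom{n-2}{2}$ are powers of two, then $n$ pieces always suffice to share $d(n-1)$ measures between two thieves, and $n-1$ pieces do not.

\medskip
The earlier high-dimensional necklace theorems \cite{LZ08,KRS} use cuts with prescribed directions, and the number of measures they handle does not grow with $d$. Our second result shows that no cleverer arrangement of the pieces can change this. It is exact for all values of the parameters.

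\begin{theorem}\label{theorem-directions}
Let $V$ be a non-empty countable set of directions in $\rr^d$. Allow only convex partitions into at most $n$ parts in which every facet is orthogonal to a direction of $V$. Then the largest number of measures that can always be distributed fairly among $r$ thieves is $\lfloor\frac{n-1}{r-1}\rfloor$.
\end{theorem}

Both theorems come from a study of the space $\C(\Omega,n)$ of all convex partitions of $\Omega$ into $n$ parts. For $\Omega=\rr^d$ this space was introduced by Le\'on and Ziegler \cite{LZ}. They showed that $\dim\C(\rr^2,n)=4n-7$ for $n\ge3$, and that for $d,n\ge2$ the power diagrams form a subspace of dimension $(d+1)(n-1)-1$. For $d\ge3$ every simple partition is a power diagram \cite{Ryb}, and they conjectured that beyond the plane the whole space has the same dimension as this subspace \cite[Conjecture 6.3]{LZ}. We show that this fails in every dimension $d\geq3$, and we find the true order of growth.

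\begin{theorem}\label{theorem-dimension}
Let $n\ge1$ and $d\ge1$ be integers.
\begin{enumerate}
\item For every non-empty open convex semialgebraic set $\Omega\subseteq\rr^d$,
\[
\dim\C(\Omega,n)\le d(n-1)+\binom{n-1}{2}.
\]
\item If $d\ge3$ and $\Omega$ is a ball, then equality holds.
\item If $d\ge3$ and $n\ge7$, then $\dim\C(\rr^d,n)\ge\binom{\lfloor(n-1)/2\rfloor}{2}$. For every fixed $d\ge5$ we have $\dim\C(\rr^d,n)=(\frac12+o(1))\,n^2$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Thus, for $d\ge3$ and $n\geq2$, the dimension of $\C(\rr^d,n)$ is within absolute constant factors of $dn+n^2$. The additional freedom is useful to the thieves: for an open set of positions of $m$ small ingredients in $\rr^3$, two thieves need only $O(\sqrt m)$ pieces (Claim~\ref{claim-balls}). For the same reason our method does not determine $M(n,r,d)$ when $n$ is much larger than $d$. That range remains open.

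\medskip
In Section~\ref{section-spaces} we describe the spaces of partitions and state the key estimate, Theorem~\ref{theorem-translation}. All upper bounds are proved in Section~\ref{section-proofs}. The constructions and the lower bounds are in Section~\ref{section-examples}. Section~\ref{section-remarks} lists some open questions.

\section{Configuration spaces of convex partitions}\label{section-spaces}

Let $\K=(K_1,\ldots,K_n)$ be a convex partition of $\Omega$. For each pair of parts choose a hyperplane that separates them. The intersection of $\Omega$ with the $n-1$ open half-spaces containing $K_j$ is open and convex, and it misses the closures of the other parts. Hence it equals $K_j$. After we delete the redundant half-spaces one at a time, each remaining hyperplane contains a facet of $K_j$ that meets $\Omega$. We call these hyperplanes the \emph{walls} of $K_j$, and denote their set by $\HH_j$.

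The set $\HH=\HH_1\cup\cdots\cup\HH_n$ of walls of $\K$ has at most $\binom n2$ elements. A hyperplane is counted once, even if it contains facets of many parts. For each wall $H$ choose an affine function $\ell_H$ with zero set $H$. Then there are signs $\varepsilon_{jH}=\pm1$ such that
\begin{equation}\label{eq-parts}
K_j=\{x\in\Omega:\varepsilon_{jH}\,\ell_H(x)>0\text{ for all }H\in\HH_j\}.
\end{equation}
Three distinct walls form a \emph{pencil} if they contain a common affine subspace of codimension two. In that case their functions satisfy a linear relation, which is unique up to a scalar.

\begin{definition}
Enumerate the $e$ walls of $\K$, and choose the functions $\ell_H$ with unit gradients. The \emph{type} of $\K$ consists of the sets $\HH_j$, the signs $\varepsilon_{jH}$, and the list of all pencils. For a type $\tau$, let $Y_\tau(\Omega)\subseteq(S^{d-1}\times\rr)^e$ be the set of all tuples $(\ell_H)$ that arise from partitions of $\Omega$ of type $\tau$.
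\end{definition}

For each $n$ there are finitely many types. A point of $Y_\tau(\Omega)$ determines the partition by \eqref{eq-parts}, and every partition arises from finitely many such points. If $\Omega$ is semialgebraic, then so is $Y_\tau(\Omega)$, by the Tarski--Seidenberg theorem. As in \cite{LZ}, the dimension of the space of partitions is that of its largest semialgebraic piece:
\[
\dim\C(\Omega,n)=\max_\tau\ \dim Y_\tau(\Omega).
\]
We use the basic properties of semialgebraic dimension from \cite{BCR}. In particular, a semialgebraic map does not increase dimension, and if its fibers have dimension at most $k$ then it lowers dimension by at most $k$.

\medskip
Next we consider the ways of translating the walls that keep all pencils intact. In rigidity theory such motions are called parallel redrawings \cite{Whi}.

\begin{definition}
Let $\Lambda(\K)\subseteq\rr^{\HH}$ be the linear space of all vectors $c=(c_H)$ such that
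\[
a_1c_{H_1}+a_2c_{H_2}+a_3c_{H_3}=0
\]
whenever $H_1,H_2,H_3$ form a pencil with relation $a_1\ell_{H_1}+a_2\ell_{H_2}+a_3\ell_{H_3}=0$.
\end{definition}

Rescaling the functions $\ell_H$ only rescales the coordinates of $\Lambda(\K)$. The space $\Lambda(\K)$ contains the vector of constant terms of the $\ell_H$, as well as the vector of their coefficients at any given variable. Our key estimate is the following.

\begin{theorem}\label{theorem-translation}
For every convex partition $\K$ of $\Omega$ into $n$ parts, $\dim\Lambda(\K)\le n-1$.
\end{theorem}

We will show that an element of $\Lambda(\K)$ is determined by its first-order effect on the Gaussian measures of the parts. For power diagrams with fixed sites, this corresponds to the Minkowski-type theorem of Aurenhammer, Hoffmann and Aronov \cite{AHA}. Our proof is modeled on the classical derivation of uniqueness in Minkowski's problem from the Brunn--Minkowski inequality \cite{Sch}.

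\section{Proof of the upper bounds}\label{section-proofs}

We first deduce the upper bounds from Theorem~\ref{theorem-translation}.

\begin{lemma}\label{lemma-count}
Let $\Omega$ be semialgebraic, and let $\tau$ be a type with $n$ parts and $e$ walls.
\begin{enumerate}
\item $\dim Y_\tau(\Omega)\le e+(d-1)(n-1)$.
\item The subset of $Y_\tau(\Omega)$ on which the gradients of all the $\ell_H$ take prescribed values has dimension at most $n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For any finite set of distinct hyperplanes there is a rational line that crosses them at distinct points. There are countably many rational lines. So it suffices to bound the part of $Y_\tau(\Omega)$ on which one fixed line crosses all the walls at distinct points. Choose affine coordinates in which this line is the $x_1$-axis, and rescale the functions to the form
\[
\ell_H=x_1-s_H+z_{H,2}\,x_2+\cdots+z_{H,d}\,x_d .
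\]
The numbers $s_H$ are distinct. The relation of a pencil satisfies
\[
a_1+a_2+a_3=0\qquad\text{and}\qquad a_1s_{H_1}+a_2s_{H_2}+a_3s_{H_3}=0,
\]
and these two equations determine it up to a scalar. Hence $\Lambda(\K)$ depends only on $\tau$ and on $s=(s_H)\in\rr^e$. Each of the $d-1$ vectors $(z_{H,i})_{H\in\HH}$ belongs to this space. By Theorem~\ref{theorem-translation}, the fibers of the projection to $s$ have dimension at most $(d-1)(n-1)$.

(2) The three gradients in a pencil span a plane, so they determine its relation. Hence $\Lambda(\K)$ is the same for all partitions in the subset. The only remaining data are the constant terms, and they form a vector of $\Lambda(\K)$.
\end{proof}

Since $e\le\binom n2$ and $\binom n2+(d-1)(n-1)=d(n-1)+\binom{n-1}{2}$, this proves Theorem~\ref{theorem-dimension}(1). The next lemma turns a dimension bound into measures that cannot be split. Let $U=(0,1)^d$.

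\begin{lemma}\label{lemma-generic}
Consider a family of convex partitions of $U$ into at most $n$ parts, parametrized by countably many semialgebraic subsets of the sets $Y_\tau(U)$, each of dimension at most $\delta$. If $m(r-1)>\delta$, then there are $m$ measures on $U$ for which no partition of the family gives a fair distribution among $r$ thieves.
\end{lemma}

\begin{proof}
Divide $U$ into $G$ equal small cubes of diameter less than $1/(4drn)$. We regard a vector $\rho\in\rr^G$ as a density that is constant on each small cube. Fairness does not depend on normalization, so we may ignore total masses.

Suppose that a distribution is fair for some $\rho\in[1,2]^G$. Then each thief receives mass at least $1/r$, and so owns a part of volume at least $1/(2rn)$. The volume of a convex body is at most its inradius times its surface area, and a convex subset of $U$ has surface area at most $2d$. Hence this part contains a ball of radius $1/(4drn)$, and therefore a whole small cube.

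Now fix one of the parameter sets and one assignment of the parts to the thieves. Let $Y$ be the semialgebraic subset on which every thief owns a whole small cube. For $y\in Y$, the shares of the $r$ thieves are linearly independent linear functions of $\rho$. Thus fairness for $\rho$ is a system of $r-1$ independent linear equations. Its coefficients come from volumes of polytopes, so they are semialgebraic functions of $y$. Consequently the set
\[
\{(y,\rho_1,\ldots,\rho_m)\in Y\times(\rr^G)^m: y\text{ is fair for }\rho_1,\ldots,\rho_m\}
\]
is semialgebraic of dimension at most $\delta+m(G-r+1)<mG$. Its projection to $(\rr^G)^m$ has measure zero. Any tuple in $([1,2]^G)^m$ outside these countably many projections gives the required measures.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{theorem-main}]
A convex partition of $\rr^d$ into at most $n$ parts restricts to a convex partition of $U$ into at most $n$ parts. Apply Lemma~\ref{lemma-generic} to all such partitions of $U$, with $\delta=d(n-1)+\binom{n-1}{2}$.
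\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-directions}]
Restricting a partition to $U$ creates no new walls, and there are countably many ways to choose the gradients of the walls from the directions in $V$. By Lemma~\ref{lemma-count}(2), we can apply Lemma~\ref{lemma-generic} with $\delta=n-1$. This gives the upper bound. For the lower bound, project the measures to a line with direction in $V$ and apply the Necklace Splitting theorem.
\end{proof}

\medskip
It remains to prove Theorem~\ref{theorem-translation}. We use Pr\'ekopa's theorem \cite{Pre}: if $f$ is a log-concave function on $\rr^d\times\rr$, then $t\mapsto\int f(x,t)\,dx$ is log-concave.

Normalize the $\ell_H$ to have unit gradients. Choose bounded open polytopes $\Omega'$ and $\Pi$ with $\overline{\Omega'}\subset\Pi\subseteq\Omega$, such that $\Omega'$ meets every part and the relative interior of every facet of a part in $\Omega$. For $c\in\Lambda(\K)$ and $t\in\rr$, put
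\[
K_j(t)=\{x\in\Omega':\varepsilon_{jH}\,(\ell_H(x)+tc_H)>0\text{ for all }H\in\HH_j\},
\qquad v_j(t)=\int_{K_j(t)}\gamma,
\]
where $\gamma(x)=e^{-|x|^2/2}$. Then $v_j(0)>0$, and $v_j$ is differentiable at $0$ with
\[
v_j'(0)=\sum_{H\in\HH_j}\varepsilon_{jH}\,c_H\int_{H\cap\Omega'\cap\overline{K_j}}\gamma .
\]
This expression is linear in $c$. We will prove the following two statements, in which $t\to0$.
\begin{itemize}
\item[(a)] $\sum_j v_j(t)=\sum_j v_j(0)+O(|t|^3)$.
\item[(b)] If $v_j'(0)=0$, then $v_j(t)\le v_j(0)$ for all $t$. If in addition $c_H\ne0$ for some $H\in\HH_j$, then there is an $\eta>0$ such that $v_j(t)\le v_j(0)-\eta t^2$ for all small $t$.
\end{itemize}
By (a), the linear map $c\mapsto(v_1'(0),\ldots,v_n'(0))$ takes values in the hyperplane of vectors with sum zero. If $c\ne0$ were in its kernel, then (b) would give $\sum_jv_j(t)\le\sum_jv_j(0)-\eta t^2$ for small $t$, contradicting (a). So the map is injective, and $\dim\Lambda(\K)\le n-1$.

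\subsubsection*{Proof of {\rm(a)}}
We show that, outside a set of volume $O(|t|^3)$, every point of $\Omega'$ lies in exactly one of the sets $K_j(t)$. Let $x\in\Omega'$ be a point at which all the numbers $\ell_H(x)+tc_H$ are non-zero, and let $\sigma_H$ be their signs.

Suppose first that some $y\in\Pi$ satisfies $\sigma_H\ell_H(y)>0$ for all $H\in\HH$. Then $x\in K_j(t)$ if and only if $y\in K_j$. Since $y$ lies on no wall, this holds for exactly one $j$.

Suppose now that there is no such $y$. Write $\Pi=\{f_1>0,\ldots,f_q>0\}$ with affine functions $f_i$. By the theorem of the alternative for strict linear inequalities, there is a non-trivial identity of affine functions
\[
\sum_{H}a_H\sigma_H\ell_H+\sum_{i=1}^q b_if_i+b_0=0
\]
with non-negative coefficients. If we take one with minimal support, it is a minimal linear dependence among the functions $\ell_H$, $f_i$ and $1$. Up to scaling there are finitely many of those, so we may choose the identity from a finite list that is independent of $x$ and $t$. Evaluating at $x$ gives
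\begin{equation}\label{eq-farkas}
\sum_Ha_H\sigma_H\,(\ell_H(x)+tc_H)+\sum_{i=1}^qb_if_i(x)+b_0=t\sum_Ha_H\sigma_Hc_H .
\end{equation}
All terms on the left are non-negative, and the $f_i$ are bounded away from zero on $\Omega'$. Hence, for small $t$, we have $b_0=b_1=\cdots=b_q=0$, and $\ell_H(x)=O(|t|)$ for all $H$ in the set $S=\{H:a_H>0\}$.

By compactness of $\overline{\Omega'}$, for small $t$ this forces the walls in $S$ to have a common point. Their functions form a minimal dependent set, so they intersect in an affine subspace of codimension $|S|-1$. Distinct walls have non-proportional functions, so $|S|\ge3$. If $|S|=3$, then $S$ is a pencil, and the right side of \eqref{eq-farkas} vanishes because $c\in\Lambda(\K)$. This is impossible, since the left side is positive. Therefore $|S|\ge4$, and $x$ is within distance $O(|t|)$ of one of finitely many affine subspaces of codimension at least three. The set of such points in the bounded set $\Omega'$ has volume $O(|t|^3)$. \qed

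\subsubsection*{Proof of {\rm(b)}}
The set $\{(x,t):x\in K_j(t)\}$ is convex. By Pr\'ekopa's theorem, $t\mapsto\int_{K_j(t)}w$ is log-concave for every positive log-concave weight $w$. If the derivative of this function at $0$ vanishes, then $0$ is a global maximum. The choice $w=\gamma$ gives the first assertion.

For the second, we may assume that $\varepsilon_{jH}=1$. Choose a point of $H\cap\Omega'$ at which all the other inequalities defining $K_j$ hold strictly. Let $\beta\ge0$ be a smooth function that is positive at this point and supported in a very small ball around it. Put
\[
\psi=-\ell_H\,\beta,\qquad u(t)=\int_{K_j(t)}\psi,\qquad B(s)=\int_{\{\ell_H=s\}}\beta .
\]
For small $t$, only the inequality that belongs to $H$ matters on the support of $\beta$. Hence
\[
u(t)-u(0)=\int_{-tc_H}^{0}(-s)B(s)\,ds=\tfrac12B(0)\,c_H^2\,t^2+O(|t|^3),
\]
and in particular $u'(0)=0$. For a sufficiently small fixed $\epsilon>0$ the weight $w=\gamma+\epsilon\psi$ is positive and log-concave, because the Hessian of $\log w$ is uniformly close to minus the identity. Thus $v_j+\epsilon u$ has its maximum at $0$, which means that
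\[
v_j(t)\le v_j(0)-\tfrac{\epsilon}{2}B(0)\,c_H^2\,t^2+O(|t|^3).
\]
Since $B(0)>0$, this proves (b) and completes the proof of Theorem~\ref{theorem-translation}. \qed

\section{Lower bounds and additional examples}\label{section-examples}

Partitions of $\rr^3$ in which every two parts share a facet have long been known; see for example \cite{Bes}. We need such partitions in which every wall can also move. The idea is to start from an iterated hyperplane partition in which any two cuts meet but no three do, and to bend each cut wherever an earlier one ends on it.

\begin{claim}\label{claim-bent}
Let $d\ge3$ and $k\ge1$. Let $P\subset\rr^{d-1}$ be a bounded open convex set whose closure has at least $k$ exposed points. Then there is a semialgebraic family, with $dk+\binom k2$ real parameters, of pairwise different convex partitions of $P\times\rr$ into $k+1$ parts.
\end{claim}

\begin{proof}
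Using the exposed points, choose affine functions $u_1,\ldots,u_k$ on $\rr^{d-1}$ such that the caps $C_i=\{x\in\overline P:u_i(x)\le1\}$ are pairwise disjoint, and each $u_i$ takes on $P$ both a negative value and a value greater than $1$. Fix $R>2+\max_i\max_{\overline P}|u_i|$ and put $s_i=R^iu_i$. Then
\begin{equation}\label{eq-gap}
s_i(x)>1+\max\{0,s_1(x),\ldots,s_{i-1}(x)\}\qquad\text{for all }x\in\overline P\setminus C_i .
\end{equation}
Write the points of $\rr^d$ as $(x,z)$. Choose small positive numbers $c_{ih}$ for $1\le h<i\le k$, and define
\[
\ell_i=z-s_i(x),\qquad \ell_{ij}=\ell_i+\sum_{j<h<i}c_{ih}\,\ell_h\qquad(0\le j<i\le k).
\]
At a given point, we say that $i$ \emph{beats} $j<i$ if $\ell_{ij}>0$, and that $j$ beats $i$ if $\ell_{ij}<0$. For $0\le j\le k$, let $K_j$ be the set of points of $P\times\rr$ at which $j$ beats all other indices. These sets are open, convex and pairwise disjoint. The following observation is immediate from the definition of $\ell_{ij}$.

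\begin{itemize}
\item[$(*)$] Let $j<i$. Suppose that at some point $\ell_1,\ldots,\ell_j$ are positive and $\ell_{j+1},\ldots,\ell_{i-1}$ are negative. Then $j$ beats all other indices smaller than $i$, and $\ell_{il}>\ell_{ij}$ for all $l<i$ with $l\ne j$.
\end{itemize}

\emph{The sets $K_j$ leave no gaps.} Let $(x,z)\in P\times\rr$ be a point at which no $\ell_{ij}$ vanishes. We show by induction on $i$ that one of the indices $0,\ldots,i$ beats all the others among them. Let $j$ be the winner among $0,\ldots,i-1$. If $j$ beats $i$ we are done, so assume that $\ell_{ij}>0$.

If the signs of $\ell_1,\ldots,\ell_{i-1}$ consist of a run of pluses followed by a run of minuses (either may be empty), then $(*)$ shows that $i$ beats all smaller indices. This is the case when $x\in C_i$, because then $s_1(x)<\cdots<s_{i-1}(x)$ by \eqref{eq-gap}. In the remaining case $x\notin C_i$, and $z<s_h(x)$ for some $h<i$. Then $\ell_i<-1$ by \eqref{eq-gap}, while $\ell_1,\ldots,\ell_{i-1}$ are bounded above by a constant that depends only on the functions $s_1,\ldots,s_k$. If the $c_{ih}$ are small enough, this gives $\ell_{ij}<0$, a contradiction.

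\emph{Every two parts share a facet.} Fix $j<i$. Take a segment in $P\cap C_i$ from a point where $u_i<0$ to a point where $u_i=1$. Along it, the values $s_h$ with $h\ne i$ are positive and increase with $h$, and those with $h>i$ exceed $s_i$. The function $s_i$ starts below zero and ends above $s_1,\ldots,s_{i-1}$. So there is an $x$ on the segment such that, at the point $(x,s_i(x))$,
\[
\ell_h>0\ \text{ for }1\le h\le j,\qquad \ell_h<0\ \text{ for }h>j,\ h\ne i .
\]
If the numbers $c_{ih}$ are all small, there is a nearby point $p_{ij}$ with the same $x$ at which $\ell_{ij}=0$, these signs persist, and every $\ell_{hl}$ with $h\ne i$ has the sign of $\ell_h$. Together with $(*)$, this shows that all other inequalities defining $K_i$ and $K_j$ hold strictly at $p_{ij}$. Thus both parts are non-empty, and near $p_{ij}$ they are the two sides of the hyperplane $\ell_{ij}=0$.

\emph{The partition determines the parameters.} By the previous step, it determines every hyperplane $\ell_{ij}=0$. In particular it determines $\ell_i=\ell_{i,i-1}$. For $1\le j<i$ we have $\ell_{i,j-1}=\ell_{ij}+c_{ij}\ell_j$. The functions $\ell_{ij}$ and $\ell_j$ are linearly independent, as we see by evaluating at $p_{ij}$. So the numbers $c_{ij}$ are determined, in order of decreasing $j$.

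All the requirements that we placed on the $u_i$ and the $c_{ih}$ persist under small perturbations. Each $u_i$ has $d$ coefficients, which gives $dk+\binom k2$ parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-dimension}(2) and (3)]
For (2), let $P$ be the open unit ball of $\rr^{d-1}$ and $k=n-1$. Compress the $z$-coordinate until all the points $p_{ij}$ lie in the open unit ball of $\rr^d$, which is contained in $P\times\rr$. The restrictions of the partitions to this ball still determine the parameters.

For (3), let $P$ be a polytope with $f$ facets and at least $k$ vertices. Cutting along the facets one after another divides the exterior of $P\times\rr$ into $f$ convex parts, and these may be subdivided further. Hence $\dim\C(\rr^d,n)\ge\binom k2$ whenever $n\ge k+1+f$.

In $\rr^3$, take a $k$-gon with $k=\lfloor(n-1)/2\rfloor$. In $\rr^5$, take a product of two $q$-gons with $q=\lceil\sqrt n\,\rceil$. It has $2q$ facets and $q^2$ vertices, so we can take $k=n-1-2q$. Products with $\rr$ carry both examples to higher dimensions. The matching upper bound for fixed $d\ge5$ is part (1).
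\end{proof}

The next claim shows that the quadratic term in Theorem~\ref{theorem-main} cannot be removed by choosing the measures generically.

\begin{claim}\label{claim-balls}
For every $m$ there are $m$ disjoint balls in $\rr^3$ with the following property. Any $m$ measures, one supported in each ball, have a fair distribution between two thieves with $O(\sqrt m)$ parts.
\end{claim}

\begin{proof}
Take the partition of $\rr^3$ into $2k+1$ parts constructed above, with $k=\lceil2\sqrt m\,\rceil+1$. Give $K_j$ to the first thief if $j$ is even, and to the second if $j$ is odd. At least $m$ of the pairs $j<i$ have opposite parities. Choose $m$ of them.

Keep the points $p_{ij}$ fixed, and vary the constant terms of the $\ell_i$ and the numbers $c_{ih}$. Consider the values $y_{ij}=\ell_{ij}(p_{ij})$, ordered by increasing $i$ and then by decreasing $j$. Match $y_{i,i-1}$ with the constant term of $\ell_i$, and match $y_{ij}$ with $c_{i,j+1}$ for $j<i-1$. The Jacobian is triangular, with diagonal entries $1$ and $\ell_{j+1}(p_{ij})\ne0$. So we may use the $y_{ij}\in[-\delta,\delta]$ as parameters, for a small $\delta>0$.

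Around each chosen point $p_{ij}$ take a ball whose radius is much smaller than $\delta$. For all values of the parameters it meets only the parts $K_i$ and $K_j$. It lies in $K_i$ when $y_{ij}=\delta$, and in $K_j$ when $y_{ij}=-\delta$. By the Poincar\'e--Miranda theorem, for some values of the parameters each of the $m$ measures is halved by its wall.
\end{proof}

By contrast, if these measures are concentrated near points in general position, then iterated hyperplane cuts need more than $m/3$ parts \cite{BS}.

\medskip
Finally we prove the lower bound in Theorem~\ref{theorem-main}, which shows that its leading term cannot be lowered. We use the join of partitions from \cite{BS}, and let the direction of the cut vary. Powers of two play a similar role for regular maps \cite{Chi} and for bisections by hyperplane arrangements \cite{HK}.

\begin{claim}\label{claim-lower}
Let $d$ be a power of two, and let $b$ be the number of ones in the binary expansion of $n$. Then $M''(n,2,d)\ge d(n-b)+b-1$.
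\end{claim}

\begin{proof}
By a \emph{cycle} we mean a finite pure simplicial complex in which every face of codimension one lies in an even number of facets. A \emph{$(k,n)$-family} is a $(k-1)$-dimensional cycle $Y$ with a free involution $y\mapsto-y$, together with the following data.
\begin{itemize}
\item An odd map $Y\to S^{k-1}$ of non-zero degree modulo $2$.
\item Functions $\chi_y\colon\rr^d\to\{\pm1\}$, each constant on the parts of an iterated hyperplane partition with at most $n$ parts. We require that $\chi_{-y}=-\chi_y$, and that $\int\chi_y\,d\mu$ is continuous in $y$ for every measure $\mu$.
\end{itemize}
Let $w\in H^1(Y/{\pm};\F_2)$ be the class of the double cover. The first condition gives $w^{k-1}\ne0$, so every odd map $Y\to\rr^{k-1}$ has a zero. Hence a $(k,n)$-family shows that $M''(n,2,d)\ge k-1$. The two constant functions form a $(1,1)$-family.

Let $Y$ be a $(k,n)$-family, let $Y'$ be a $(k',n')$-family, and let $v\in S^{d-1}$. To the point $(1-s)y+sy'$ of the join $Y*Y'$, assign the function that equals $\chi_y$ where $\langle v,x\rangle>\tan\pi(s-\frac12)$ and $\chi_{y'}$ elsewhere. This makes $Y*Y'$ a $(k+k',n+n')$-family.

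If $Y'=Y$, the function does not change when we replace $v$ by $-v$ and exchange the two factors. So the construction is defined on the cycle $S^{d-1}\times_{\Z/2}(Y*Y)$, which has dimension $2k+d-2$. This cycle has an odd map of non-zero degree modulo $2$ to the manifold
\[
E=S^{d-1}\times_{\Z/2}(S^{k-1}*S^{k-1}).
\]
The quotient $E/{\pm}$ is the projectivization of the sum of $k$ trivial and $k$ tautological line bundles over $\rr P^{d-1}$. Therefore
\[
H^*(E/{\pm};\F_2)=\F_2[t,w]\big/\big(t^d,\ w^k(w+t)^k\big).
\]
Suppose that $d$ divides $k-1$. Since $d$ is a power of two, $(w+t)^{k-1}=w^{k-1}$, and the second relation becomes $w^{2k}=tw^{2k-1}$. Thus $w^{2k+d-2}=t^{d-1}w^{2k-1}\ne0$. An odd map $E\to S^{2k+d-2}$ exists for dimensional reasons, and by this computation its degree is non-zero modulo $2$. We have obtained a $(2k+d-1,2n)$-family.

By induction there is a $(d(2^a-1)+1,\,2^a)$-family for every $a\ge0$. Joining these according to the binary expansion of $n$ gives a $(d(n-b)+b,\,n)$-family.
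\end{proof}

The case $b=1$ completes the proof of Theorem~\ref{theorem-main}. Combined with the upper bounds from \cite{BS}, the claim also settles two small cases that were left open there.

\begin{corollary}
$M''(4,2,2)=6$ and $M(5,2,2)=7$.
\end{corollary}

\section{Open questions and remarks}\label{section-remarks}

For fixed $d$ the function $M(n,r,d)$ is at most linear in $n$, by an argument used for a related problem in \cite{DHT}. Bukh, Chao and Holzman \cite{BCH} constructed arbitrarily large sets in general position in $\rr^d$, $d\geq3$, in which no $2^{7d}$ points are the vertices of a polytope with no point of the set in its interior. Concentrate one measure near each point of such a set. A convex part that meets $2^{7d}$ of the measures then contains some measure entirely. Since some thief owns at most $n/r$ parts, we get $M(n,r,d)\le2^{7d}n/r$. This leaves a large gap when $n$ is much larger than $d$.

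\begin{problem}
Is there an absolute constant $C$ such that $M(n,r,d)\le Cdn/r$ for all $n$, $r$ and $d$? Is it even true that $M(n,r,d)\le d(n-1)/(r-1)$?
\end{problem}

By Claim~\ref{claim-balls}, a positive answer has to use the position of the measures, and not only their genericity. The proof of Theorem~\ref{theorem-main} does show that the walls are the only issue: by Lemma~\ref{lemma-count}(1), partitions with $n$ parts and at most $e$ walls can be guaranteed to split no more than $(e+(d-1)(n-1))/(r-1)$ measures.

\medskip
Theorem~\ref{theorem-translation} implies that the affine functions defining the walls of a convex partition into $n$ parts span a space of dimension at most $n-1$. In particular, every convex partition of $\rr^d$ into $n$ parts is the preimage of a partition of a space of dimension at most $n-1$. This is a geometric analogue of Tarsi's lemma \cite{AL}, which says that a minimal unsatisfiable formula with $n$ clauses has at most $n-1$ variables.

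\medskip
The partitions of Claim~\ref{claim-bent} live in a cylinder, and extending them to the whole space costs additional parts. For this reason we know the exact dimension for a ball but not for $\rr^d$.

\begin{problem}
What is the asymptotic behavior of $\dim\C(\rr^d,n)/n^2$ for $d=3$ and $d=4$? Does the conjecture of Le\'on and Ziegler hold when $d$ is large compared with $n$?
\end{problem}

\end{document}
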